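\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\eR}{\varepsilon_R}
\newcommand{\eS}{\varepsilon_S}
\newcommand{\iR}{\iota_R}
\newcommand{\iS}{\iota_S}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\begin{document}

\title[Connected sums and canonical modules]
{Connected sums and canonical modules\\ of fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}


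\subjclass[2020]{Primary 13H10; Secondary 13C14}

\keywords{Connected sum, fiber product, canonical module, Gorenstein ring}

\begin{abstract}
Ananthnarayan, Avramov, and Moore proved that a connected sum $R\#_TS$ of
Gorenstein local rings, taken over a Cohen-Macaulay ring $T$ of the same
dimension, is Gorenstein. A short proof of the full theorem is obtained by
embedding $R\#_TS$, with cokernel $T$, in the canonical module of the fiber
product $R\times_TS$. The argument involves no linkage, no reduction to
artinian rings, and no computation of socles.
\end{abstract}

\maketitle

\section*{Introduction}

We give a short proof that connected sums of Gorenstein rings are Gorenstein.

The data are Gorenstein local rings $R$ and $S$ mapping onto a Cohen-Macaulay
ring $T$, all of dimension $d$, and identifications of a canonical module $V$
of $T$ with the annihilators of the two kernels. They are required to form a
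complex
\[
0\lra V\xra{\ \iota\ }R\oplus S\xra{\ \delta\ }T\lra0\,.
\]
The kernel of $\delta$ is the fiber product $P=R\times_TS$, and the homology in
the middle is the connected sum $Q=R\#_TS$. Ananthnarayan, Avramov, and Moore
\cite[2.8]{AAM} proved that $Q$ is Gorenstein of dimension $d$, unless it is zero.

Their proof has three stages. A theorem of Peskine and Szpiro \cite{PS} on
linkage is used to show that $Q$ is Cohen-Macaulay. Next, base change lemmas for
fiber products and connected sums reduce the problem to dimension zero. Finally,
a calculation with elements produces a generator of the socle.

We replace all three stages by looking at the \emph{cokernel} $W$ of $\iota$.
In Proposition~\ref{canonical} we check that $W$ is a canonical module for $P$.
By construction, $Q$ is a submodule of $W$ with quotient $T$. As $T$ is maximal
Cohen-Macaulay, so is $Q$, and every homomorphism $Q\to W$ extends to $W$, where
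it is multiplication by a scalar. The canonical module $\Hom_P(Q,W)$ of $Q$ is
therefore free on the inclusion map, which proves Theorem~\ref{gorenstein}.
Besides basic properties of completion, the proof relies only on the textbook
facts listed in \ref{depth} and \ref{facts}.

The ingredients have antecedents. For artinian rings with $T$ the residue field
the theorem is due to Lescot \cite[4.4]{Ls}; see \cite[\S2]{ACLY}. For graded
artinian algebras with $T$ Gorenstein, Iarrobino, McDaniel, and Seceleanu
\cite[\S3.2]{IMS} prove it by a socle calculation. They also interpret the
components of $\iota$ as duals of the surjections onto $T$, and describe $Q$ by
a difference of Macaulay dual generators; see \cite[\S2.1 and Theorem~1]{IMS}.
That description is the closest precursor we know of the inclusion
$Q\subseteq W$. Duality over fiber products goes back at least to Facchini
\cite{Fa} and Ogoma \cite{Og}, and no novelty is claimed for completing and
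dualizing the sequence that defines $P$; for a recent instance, see
\cite[3.1]{AKS}. Our last step resembles the usual proof that a quotient by a
canonical ideal is Gorenstein, \cite[3.3.18]{BH}. What we have not found in the
literature is the use of the exact sequence $0\to Q\to W\to T\to0$ to prove the
theorem.

\section{Fiber products}

Rings are commutative, and local rings are noetherian and non-zero. We first
record the results that are used without proof.

\begin{subsec}
\label{depth}
Let $0\to L\to M\to N\to0$ be an exact sequence of finite modules over a local
ring. If $M$ and $N$ are Cohen-Macaulay of dimension $d$ and $L\ne0$, then $L$
is Cohen-Macaulay of dimension $d$. Indeed, $\dim L\le\dim M=d$ holds, and the
Depth Lemma \cite[1.2.9]{BH} gives $\depth L\ge d$.

Restriction of scalars along a surjection of local rings changes neither the
depth nor the dimension of a finite module.
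\end{subsec}

\begin{subsec}
\label{facts}
Let $A$ be a Cohen-Macaulay local ring of dimension $d$, with residue field $k$.
A finite $A$-module $C$ is \emph{canonical} if $\Ext^d_A(k,C)\cong k$ and
$\Ext^i_A(k,C)=0$ for $i\ne d$. By flat base change, this holds if and only if
the completion $\wh C$ is canonical for $\wh A$.
\begin{enumerate}[\quad\rm(a)]
\item
If $A$ is complete, then it has a canonical module; see \cite[3.3.8]{BH}.
\item
The ring $A$ is Gorenstein if and only if the module $A$ is canonical; see
\cite[3.3.7]{BH}.
\end{enumerate}
A canonical module $C$ has the following properties.
\begin{enumerate}[\quad\rm(a)]
\setcounter{enumi}{2}
\item
It is unique up to isomorphism, and the natural map $A\to\Hom_A(C,C)$ is
bijective; see \cite[3.3.4]{BH}.
\item
$\Ext^1_A(M,C)=0$ for every Cohen-Macaulay $A$-module $M$ of dimension $d$;
see \cite[3.3.10]{BH}.
\item
If $B$ is a Cohen-Macaulay quotient ring of $A$ of dimension $d$, then
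$\Hom_A(B,C)$ is a canonical module for $B$; see \cite[3.3.7]{BH}.
\end{enumerate}
\end{subsec}

\emph{The hypotheses and notation below are kept to the end of the paper.}

\begin{subsec}
\label{setup}
The rings $R$, $S$, and $T$ are local of dimension $d$, with $R$ and $S$
Gorenstein and $T$ Cohen-Macaulay, and $V$ is a canonical module for $T$.

The maps $\eR\colon R\to T$ and $\eS\colon S\to T$ are surjective ring
homomorphisms, with kernels $I$ and $J$, respectively.

The map $\iR\colon V\to R$ is $R$-linear, the map $\iS\colon V\to S$ is
$S$-linear, both are injective, and their images are
\[
\iR(V)=(0:_RI)\quad\text{and}\quad\iS(V)=(0:_SJ)\,.
\]

The \emph{fiber product} $P=R\times_TS$ is the ring of pairs
$(r,s)\in R\times S$ with $\eR(r)=\eS(s)$. It maps onto $R$, $S$, and $T$, so
modules over these rings are $P$-modules. With $\delta(r,s)=\eR(r)-\eS(s)$, one
has an exact sequence of $P$-modules
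\begin{equation}
\label{eq:fiber}
0\lra P\lra R\oplus S\xra{\ \delta\ }T\lra0\,.
\end{equation}

Let $\iota\colon V\to R\oplus S$ be the $P$-linear map
$v\mapsto(\iR(v),\iS(v))$, and set
\[
W=(R\oplus S)/\iota(V)\,.
\]
\end{subsec}

The next lemma and its proof are standard; compare \cite[1.2 and 1.7]{AAM}.

\begin{lemma}
\label{local}
The ring $P$ is local and Cohen-Macaulay of dimension $d$.
\end{lemma}

\begin{proof}
The $P$-submodules of $R$ and of $S$ are their ideals, so $R\oplus S$ is a
noetherian $P$-module, and hence $P$ is a noetherian ring. If $(r,s)\in P$ maps
to a unit of $T$, then $r$ and $s$ are units and $(r^{-1},s^{-1})$ lies in $P$.
Thus, the preimage of the maximal ideal of $T$ is the only maximal ideal of $P$.
Now apply \ref{depth} to \eqref{eq:fiber}.
\end{proof}

\begin{proposition}
\label{canonical}
The module $W$ is a canonical module for $P$.
\end{proposition}

\begin{proof}
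The exact functor $-\otimes_P\wh P$ takes $R$, $S$, $T$, $V$, and $W$ to their
completions. It preserves \eqref{eq:fiber}, annihilators of ideals, and the
remaining conditions in \ref{setup}. We may therefore assume that $P$ is
complete, so that it has a canonical module $C$, by \ref{facts}(a).
Set $(-)^\dagger=\Hom_P(-,C)$. In view of \ref{facts}(d), the dual of
\eqref{eq:fiber} is an exact sequence
\[
0\lra T^\dagger\xra{\ \delta^\dagger\ }R^\dagger\oplus S^\dagger\lra C\lra0
\quad\text{with}\quad
\delta^\dagger=(\eR^\dagger,-\eS^\dagger)\,.
\]
It remains to identify $\delta^\dagger$ with $\iota$.

By \ref{facts}(b), (c), and (e), there are isomorphisms
$\theta\colon V\to T^\dagger$ and $\varphi\colon R^\dagger\to R$. The map
$\eR^\dagger$ is injective, and its image consists of the homomorphisms
$R\to C$ that vanish on $I$; these are the elements of $R^\dagger$ annihilated
by $I$. Thus, $\varphi\eR^\dagger\theta$ and $\iR$ both map $V$ isomorphically
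onto $(0:_RI)$. They differ by an automorphism of $V$, which by \ref{facts}(c)
is multiplication by a unit of $T$. Any lifting of that unit to $R$ is a unit,
and after multiplying $\varphi$ by it we have $\varphi\eR^\dagger\theta=\iR$.

In the same way, keeping $\theta$, we find an isomorphism
$\psi\colon S^\dagger\to S$ with $\psi\eS^\dagger\theta=\iS$. Then
$(\varphi\oplus(-\psi))\,\delta^\dagger\theta=\iota$ holds, whence
$C\cong\Coker(\delta^\dagger)\cong\Coker(\iota)=W$.
\end{proof}

\section{Connected sums}

When $\eR\iR=\eS\iS$ holds, the submodule $\iota(V)$ of $R\oplus S$ lies in
$P$, and so is an ideal of that ring. The \emph{connected sum} is then defined by
\[
R\#_TS=P/\iota(V)\,.
\]
The following statement is \cite[Theorem 2.8]{AAM}.

\begin{theorem}
\label{gorenstein}
In the situation of \emph{\ref{setup}}, assume $\eR\iR=\eS\iS$.

If $I$ and $J$ are not both zero, then the ring $R\#_TS$ is local and
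Gorenstein, of dimension $d$.
\end{theorem}

\begin{proof}
Set $Q=R\#_TS$. If $(1,1)$ were in $\iota(V)$, then $1$ would annihilate both
$I$ and $J$. Thus, $Q$ is a non-zero quotient of $P$, and so it is local by
Lemma \ref{local}.

Factoring $\iota(V)$ out of the first two terms of \eqref{eq:fiber}, we get an
exact sequence
\begin{equation}
\label{eq:sum}
0\lra Q\xra{\ \eta\ }W\lra T\lra0
\end{equation}
of $P$-modules. By Proposition \ref{canonical} the module $W$ is canonical; in
particular, it is Cohen-Macaulay of dimension $d$. The same then holds for $Q$,
by \ref{depth}, so $\Hom_P(Q,W)$ is a canonical module for $Q$, by
\ref{facts}(e).

Due to \ref{facts}(c) and (d), applying $\Hom_P(-,W)$ to \eqref{eq:sum} yields
an exact sequence
\[
P=\Hom_P(W,W)\lra\Hom_P(Q,W)\lra\Ext^1_P(T,W)=0\,.
\]
It shows that $\eta$ generates $\Hom_P(Q,W)$. No non-zero element of $Q$
annihilates $\eta$, because $\eta$ is injective. We conclude that
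$\Hom_P(Q,W)\cong Q$, so $Q$ is Gorenstein by \ref{facts}(b).
\end{proof}

The equality $\eR\iR=\eS\iS$ plays no role in Proposition \ref{canonical}, and
it can be relaxed in the theorem:

\begin{remark}
In the situation of \ref{setup}, assume that $I$ and $J$ are not both zero, and set
\[
Q'=P/(P\cap\iota(V))\quad\text{and}\quad T'=T/\delta\iota(V)\,.
\]
The sequence \eqref{eq:fiber} induces an exact sequence
$0\to Q'\to W\to T'\to0$. If $T'$ is zero or Cohen-Macaulay of dimension $d$,
then the preceding proof, with this sequence in place of \eqref{eq:sum}, shows
that $Q'$ is a Gorenstein local ring of dimension $d$. For $d=0$ the condition
on $T'$ holds automatically.
\end{remark}

\end{document}
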